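\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,latexsym,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{{\bf n}}
\newcommand{\x}{{\bf x}}
\newcommand{\e}{{\bf e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Pad\'e and Hermite-Pad\'e approximation of meromorphic functions: the exact form of Gonchar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all compactly supported measures $s$ on the real line such that the diagonal Pad\'e approximants of $\widehat s+r$ converge for every rational function $r$ with complex coefficients. They are those whose recurrence coefficients satisfy $a_{n+1}-a_n\to0$ and $a_n(b_n-b_{n-1})\to0$. For any other measure, spurious poles can be produced in any given disk. For type II Hermite-Pad\'e approximants of Nikishin systems of any order, the corresponding condition is necessary for convergence under complex rational perturbations, and it is necessary and sufficient under complex polynomial weights.
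\end{abstract}

\section{Introduction}

This paper concerns Pad\'e and type II Hermite-Pad\'e approximation of Cauchy transforms perturbed by rational functions. Such functions are the basic test of whether the approximants continue a power series beyond its poles and locate them. Their study was begun by A.A. Gonchar \cite{Gon} and E.A. Rakhmanov \cite{Rak1}. Those papers left open which measures give convergence when the rational function has complex coefficients.

\begin{definition}
Let ${\bf f}=(f_1,\ldots,f_m)$ be holomorphic near $\infty$ and vanish there. Let $\n=(n_1,\ldots,n_m)\in\mathbb Z_+^m$ and $|\n|=n_1+\cdots+n_m$. A type II Hermite-Pad\'e approximant of ${\bf f}$ is a vector $(P_{\n,1}/Q_\n,\ldots,P_{\n,m}/Q_\n)$ of quotients of polynomials such that
\begin{itemize}
\item[i)] $Q_\n\not\equiv0$ and $\deg Q_\n\le|\n|$,
\item[ii)] $(Q_\n f_j-P_{\n,j})(z)=\mathcal O(z^{-n_j-1})$ as $z\to\infty$, for $j=1,\ldots,m$.
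\end{itemize}
We call $\n$ normal if every such $Q_\n$ has degree $|\n|$. The approximant is then unique, and we take $Q_\n$ monic. For $m=1$ we obtain the diagonal Pad\'e approximants $P_n/Q_n$.
\end{definition}

We write $\widehat\mu(z)=\int(z-x)^{-1}d\mu(x)$. Convergence inside an open set means uniform convergence on its compact subsets. All rational perturbations below vanish at $\infty$.

Let $s$ be a finite positive measure whose support $E$ is an infinite compact subset of $\R$, and let $\Delta$ be the convex hull of $E$. The orthonormal polynomials of $s$ satisfy
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},
\]
with bounded coefficients $a_n>0$ and $b_n\in\R$.

A.A. Markov \cite{Mar} proved that the Pad\'e approximants of $\widehat s$ converge inside $\overline\C\setminus\Delta$. Gonchar \cite{Gon} extended this to $\widehat s+r$, where $r$ is rational with poles off $\Delta$, under the hypothesis that the $p_n$ have ratio asymptotics. That hypothesis amounts to the convergence of $a_n$ and $b_n$ (see \cite{Sim}), and it holds if $s'>0$ almost everywhere on $\Delta$ \cite{Rak2}. Rakhmanov \cite{Rak1} showed that no hypothesis on $s$ is needed when $r$ has real coefficients, and that some hypothesis is needed otherwise.

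Later work gave further sufficient conditions. A.P. Magnus \cite{Mag} admitted a continuous complex weight when $s'>0$ almost everywhere, and G. L\'opez Lagomasino \cite{Lop} treated unbounded intervals. For convergence in capacity with complex measures and poles, see \cite{BY}. As far as we know, no necessary and sufficient condition has been given. Our first result provides one.

\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{itemize}
\item[a)] The recurrence coefficients of $s$ satisfy
\begin{equation}\label{cond}
\lim_{n\to\infty}(a_{n+1}-a_n)=0,\qquad \lim_{n\to\infty}a_n(b_n-b_{n-1})=0.
\end{equation}
\item[b)] Let $\varphi:E\to\C\setminus\{0\}$ be any continuous function, let $r$ be any rational function without poles on $E$, and put $f=\widehat{\varphi s}+r$. Then all large $n$ are normal for $f$, and $P_n/Q_n\to f$ inside the complement in $\overline\C$ of $E$ and the poles of $r$. A pole of order $\kappa$ attracts exactly $\kappa$ zeros of $Q_n$, and the other zeros accumulate only on $E$.
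\item[c)] There is an open disk $U\subset\C\setminus\Delta$ such that, for every rational function $r$ without poles in $\Delta\cup U$, the diagonal Pad\'e approximants of $\widehat s+r$ converge to $\widehat s+r$ inside $U$.
\end{itemize}
\end{theorem}

Thus Gonchar's conclusion either holds in the whole complement of the support, even with complex weights, or it fails in every disk. Condition (\ref{cond}) is weaker than ratio asymptotics. It holds for $a_n=1$, $b_n=\cos\sqrt n$, and whenever $a_n\to0$. It fails if $b_n=0$ and $a_n=1$, except that $a_{k!}=1-\varepsilon$ for all $k$, however small $\varepsilon>0$ is. In this last example $E=[-2,2]$.

\begin{corollary}\label{C1}
If $s$ has a nonzero absolutely continuous part and the accumulation points of $E$ do not form an interval, then the statements of Theorem \ref{T1} are false. If $E$ has empty interior in $\R$, they are true if and only if $a_n\to0$.
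\end{corollary}

We now pass to the systems introduced by E.M. Nikishin \cite{Nik}.

\begin{definition}
Let $\sigma_1,\ldots,\sigma_m$ be finite positive measures with infinite compact supports in $\R$. Suppose that the convex hulls $\Delta_k$ of the supports satisfy $\Delta_k\cap\Delta_{k+1}=\emptyset$. Put $s_{k,k}=\sigma_k$ and $ds_{k,j}=\widehat s_{k+1,j}\,d\sigma_k$ for $k<j$. The Nikishin system generated by these measures is $(s_{1,1},\ldots,s_{1,m})$, and we write $\widehat{\bf s}=(\widehat s_{1,1},\ldots,\widehat s_{1,m})$.
\end{definition}

Let $\n(n)$ be the multi-index with $|\n(n)|=n$ and $n_1\ge\cdots\ge n_m\ge n_1-1$. Let $\e_j$ be the $j$-th unit vector. J. Bustamante and G. L\'opez Lagomasino \cite{Bus} proved that the approximants of $\widehat{\bf s}$ with indices $\n(n)$ converge to $\widehat{\bf s}$ inside $\overline\C\setminus\Delta_1$; see also \cite[Corollary 1.1]{FL}. U. Fidalgo Prieto, G. L\'opez Lagomasino and S. Medina Peralta \cite{FLM} obtained convergence for $\widehat{\bf s}+{\bf r}$ along multi-indices at bounded distance from the diagonal. They assumed that the components of ${\bf r}$ have real coefficients and distinct poles off $\Delta_1\cup\Delta_m$. Other approximation schemes, again with real coefficients, are treated in \cite{LM} and \cite{GLM}. Complex modifications of measures with $\sigma_k'>0$ almost everywhere are studied in \cite{LL}.

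Let $Q_n$ be the denominator for $\widehat{\bf s}$ and $\n(n)$, and put $\rho_n=Q_{n+1}/Q_n$. The condition that replaces ratio asymptotics is
\begin{equation}\label{S}
\lim_{n\to\infty}(\rho_{n+1}'-\rho_n')=0\qquad\mbox{inside}\quad\C\setminus\Delta_1 .
\end{equation}
For $m=1$ it turns out to be equivalent to (\ref{cond}).

\begin{theorem}\label{T2}
Let a Nikishin system of order $m\ge1$ be given. For a complex polynomial $t$ without zeros on $\Delta_1$, put ${\bf f}^t=(\widehat{ts_{1,1}},\ldots,\widehat{ts_{1,m}})$.
\begin{itemize}
\item[A)] If $(\ref{S})$ holds, then for every such $t$ the index $\n(n)$ is normal for ${\bf f}^t$ when $n$ is large, and the approximants converge to ${\bf f}^t$ inside $\overline\C\setminus\Delta_1$.
\item[B)] If $(\ref{S})$ fails, then every open disk $U\subset\C\setminus\Delta_1$ contains a closed disk $B$ with the following two properties.
\begin{itemize}
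\item[B1)] For some such $t$ and infinitely many $n$, the index $\n(n)$ is normal for ${\bf f}^t$ and a component of the approximant has a pole in $B$.
\item[B2)] There are distinct points $\zeta_1,\ldots,\zeta_d$, which can be taken outside any given disk, such that the same happens for the indices $\n(n)+d\e_1$ and the system $\widehat{\bf s}+{\bf r}$, where
\[
r_1(z)=\sum_{i=1}^d\frac1{z-\zeta_i},\qquad r_j(z)=\sum_{i=1}^d\frac{\widehat s_{2,j}(\zeta_i)}{z-\zeta_i},\quad j\ge2.
\]
\end{itemize}
\end{itemize}
\end{theorem}

The perturbation in B2) adds unit masses at complex points to $\sigma_1$, so the $r_j$ share their poles. For $m\ge2$ we do not prove that (\ref{S}) suffices for convergence under rational perturbations.

The main new point is necessity. We multiply $\sigma_1$ by $e^{\lambda x}$. After normalization, the determinants that represent the denominators converge along subsequences to entire functions of $\lambda$ of order at most two. If there are no spurious poles, quotients of these functions have no zeros, so they are exponentials of polynomials. This forces (\ref{S}). The principle that a zero-free generating function of finite order is Gaussian goes back to J. Marcinkiewicz \cite{Marc}. The link between limits of recurrence coefficients and Gaussian fluctuations is due to J. Breuer and M. Duits \cite{BD}. For sufficiency we use finite sections as in \cite{Mag}, the method of limit operators \cite{RRS}, and in part A) a form of Gonchar's argument from \cite{Gon}.

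Section 2 gives two auxiliary results and derives Theorem \ref{T1} and Corollary \ref{C1} from Theorem \ref{T2}. Section 3 proves Theorem \ref{T2} and does not depend on Theorem \ref{T1}.

\section{Auxiliary results}

Let $\mathcal P_n$ be the space of complex polynomials of degree less than $n$. Given ${\bf f}$, define linear functionals on polynomials by $f_j(z)=\sum_{\nu\ge0}\mathcal L_j(x^\nu)z^{-\nu-1}$. For a polynomial $\ell$, let $D_\n[\ell]$ be the determinant with entries $\mathcal L_j(\ell x^{i+\nu})$. Its rows are indexed by $0\le i<|\n|$ and its columns by the pairs $(j,\nu)$ with $0\le\nu<n_j$. The first lemma is classical.

\begin{lemma}\label{heine}
If $D_\n[1]\ne0$, then $\n$ is normal and
\[
Q_\n(z)=\frac{D_\n[z-x]}{D_\n[1]},\qquad P_{\n,j}(z)=\mathcal L_j\left(\frac{Q_\n(z)-Q_\n(x)}{z-x}\right).
\]
Each zero of $Q_\n$ is a pole of at least one of the functions $P_{\n,j}/Q_\n$.
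\end{lemma}

{\bf Proof.} Condition ii) says that $P_{\n,j}$ is given by the second formula and that $\mathcal L_j(x^\nu Q_\n)=0$ for $\nu<n_j$. Since $D_\n[1]\neq0$, these equations have no nonzero solution in $\mathcal P_{|\n|}$. Hence $\n$ is normal.

In $D_\n[z-x]$ we may replace $(z-x)x^i$ by its remainder modulo $Q_\n$. So $D_\n[z-x]/D_\n[1]$ is the characteristic polynomial of multiplication by $x$ modulo $Q_\n$, which is $Q_\n(z)$. Finally, a common zero of $Q_\n$ and all the $P_{\n,j}$ could be cancelled, giving a solution of smaller degree. \hfill$\Box$\medskip

For $\psi\in C(E)$, let $T_n(\psi)$ be the matrix $\left(\int\psi p_ip_j\,ds\right)_{0\le i,j<n}$. Matrix norms are Euclidean operator norms.

\begin{lemma}\label{sections}
Assume $(\ref{cond})$. Let $\Psi$ be a compact subset of $C(E)$ consisting of functions without zeros. Then there are $n_0$ and $C$ such that $T_n(\psi)$ is invertible and $\|T_n(\psi)^{-1}\|\le C$ for all $n\ge n_0$ and $\psi\in\Psi$.
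\end{lemma}

{\bf Proof.} Let $\Pi_n$ be the orthogonal projection of $L_2(s)$ onto $\mathcal P_n$. Suppose the assertion is false. By compactness of $\Psi$, there are $\psi\in\Psi$, an infinite set $\Lambda\subset\mathbb N$, and unit vectors $u_n\in\mathcal P_n$ such that
\begin{equation}\label{bad}
\lim_{n\in\Lambda}\|\Pi_n(\psi u_n)\|=0,\qquad\mbox{and hence}\qquad\liminf_{n\in\Lambda}\|(I-\Pi_n)(\psi u_n)\|\ge\min_E|\psi|>0.
\end{equation}
We may assume that $a_n\to a$ and $b_n\to b$ along $\Lambda$.

Suppose that $a=0$. The commutator of $\Pi_n$ with multiplication by $x$ has norm $a_n$. So the commutator with multiplication by any polynomial tends to zero along $\Lambda$. By uniform approximation the same is true for $\psi$. This contradicts (\ref{bad}).

Suppose that $a>0$. By (\ref{cond}), $a_{n+k}\to a$ and $b_{n+k}\to b$ along $\Lambda$ for each $k\in\mathbb Z$. Let $S_n$ be the isometry of $L_2(s)$ into $L_2$ of the unit circle that sends $p_{n+k}$ to $e^{ik\theta}$. Under $S_n$, the matrix of multiplication by $x$ converges entrywise to that of multiplication by $X(\theta)=b+2a\cos\theta$. Therefore $\max|p\circ X|\le\max_E|p|$ for every polynomial $p$, and the Weierstrass theorem gives
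\begin{equation}\label{band}
[b-2a,b+2a]\subset E.
\end{equation}

Along a subsequence, $S_nu_n$ converges weakly to a function $u$ with only negative frequencies. For a polynomial $p$, the functions $S_n(pu_n)$ converge weakly to $(p\circ X)u$. Their parts with nonnegative frequencies converge in norm, because only frequencies below $\deg p$ occur. By uniform approximation, both facts hold with $\psi$ in place of $p$. So (\ref{bad}) shows that $v=(\psi\circ X)u$ is nonzero and has only nonnegative frequencies.

Since $X$ is even, we have
\[
u(\theta)v(-\theta)=u(-\theta)v(\theta).
\]
The left side has only negative frequencies and the right side only positive ones, so both vanish. But $u(-\theta)$ and $v(\theta)$ are nonzero functions of the Hardy space $H^2$, so they are nonzero almost everywhere. This is a contradiction. \hfill$\Box$\medskip

{\bf Proof of Theorem \ref{T1}.} Clearly b) implies c).

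Assume c). Part B2) of Theorem \ref{T2}, with $m=1$, shows that (\ref{S}) holds. The recurrence relation gives $\rho_n=z-b_n-a_n^2/\rho_{n-1}$, whence
\[
\rho_n'(z)=1+\frac{a_n^2}{z^2}+\frac{2a_n^2b_{n-1}}{z^3}+\cdots.
\]
Thus $a_{n+1}^2-a_n^2\to0$ and $a_{n+1}^2b_n-a_n^2b_{n-1}\to0$. As the coefficients are bounded, a) follows.

Assume a), and let $f$ be as in b). Let $t$ be the monic denominator of $r$ in lowest terms, and let $d=\deg t$. The functional of $f$ is
\[
\mathcal L(p)=\int p\varphi\,ds+\mathcal R(p),
\]
where $\mathcal R(p)$ is the sum of the residues of $pr$ at the zeros of $t$. The functional $\mathcal R$ vanishes on multiples of $t$. The form $\mathcal R(pq)$ is nondegenerate on polynomials modulo $t$: if $\mathcal R(pq)=0$ for all $q$, then $pr$ has no poles, so $t$ divides $p$.

Fix $x_0\in E$. For $z\in\overline\C\setminus E$, put $\ell_z(x)=(z-x)/(z-x_0)$, with $\ell_\infty=1$. Let $A(z)$ be the matrix $\left(\mathcal R(\ell_zx^{k+l})\right)_{0\le k,l<d}$. As in Lemma \ref{heine},
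\begin{equation}\label{detA}
\det A(z)=c\,\frac{t(z)}{(z-x_0)^d},\qquad c\ne0.
\end{equation}

For $0\le k<d$, choose $q_{k,n}\in\mathcal P_{n-d}$ converging to $x^k/t$ uniformly on $E$. Then $h_{k,n}=x^k-tq_{k,n}$ tends to zero uniformly on $E$ and equals $x^k$ modulo $t$. The polynomials $tp_i$, $0\le i<n-d$, together with the $h_{k,n}$, form a basis of $\mathcal P_n$. Let $M_n(z)$ be the matrix of the form $\mathcal L(\ell_zpq)$ in this basis. By Bessel's inequality,
\begin{equation}\label{block}
M_n(z)=\begin{pmatrix}T_{n-d}(\ell_zt^2\varphi)&0\\0&A(z)\end{pmatrix}+o(1)
\end{equation}
in norm, uniformly on each compact set $K\subset\overline\C\setminus E$.

By Lemma \ref{sections}, the first block has a uniformly bounded inverse on $K$ for large $n$. Taking the Schur complement, we get
\[
\det M_n(z)=\det T_{n-d}(\ell_zt^2\varphi)\cdot\det\left(A(z)+o(1)\right),
\]
with both factors holomorphic in the interior of $K$. In particular $\det M_n(\infty)\neq0$ for large $n$. By Lemma \ref{heine}, such $n$ are normal and $Q_n(z)=(z-x_0)^n\det M_n(z)/\det M_n(\infty)$. The statement about the zeros of $Q_n$ now follows from (\ref{detA}) and Hurwitz's theorem.

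Suppose next that $K$ contains no pole of $r$. Then $M_n(z)^{-1}$ is uniformly bounded on $K$ for large $n$, by (\ref{block}). For finite $z\in K$, the polynomial
\[
u(x)=\frac{Q_n(z)-Q_n(x)}{(z-x)Q_n(z)}
\]
lies in $\mathcal P_n$. It satisfies $\mathcal L((z-x)uq)=\mathcal L(q)$ for all $q\in\mathcal P_n$, and $\mathcal L(u)=P_n(z)/Q_n(z)$. Hence
\[
\frac{P_n}{Q_n}(z)=\frac{{\bf v}_n^{T}M_n(z)^{-1}{\bf v}_n}{z-x_0},
\]
where ${\bf v}_n$ lists the values of $\mathcal L$ on the basis. These vectors are bounded, again by Bessel's inequality.

So the approximants are uniformly bounded on $K$ for large $n$. Normality gives $f-P_n/Q_n=\mathcal O(z^{-2n-1})$ at $\infty$. The complement of $E$ and the poles is connected, so Montel's theorem and the identity theorem give the convergence in b). \hfill$\Box$\medskip

{\bf Proof of Corollary \ref{C1}.} Under (\ref{cond}), inclusion (\ref{band}) holds for every limit point $(a,b)$ of $(a_n,b_n)$ with $a>0$. Also, $a_n\to0$ implies (\ref{cond}). This proves the second assertion.

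If $s$ has a nonzero absolutely continuous part, then $\liminf a_n>0$ by a theorem of J. Dombrowski \cite{Dom}. In that case (\ref{cond}) gives $b_n-b_{n-1}\to0$, so the set of limit points $(a,b)$ is compact and connected. The union of the intervals (\ref{band}) is therefore a compact interval $I$, made up of accumulation points of $E$. The accumulation points of $E$ form the essential spectrum of the Jacobi matrix. This lies between $\liminf(b_n-a_n-a_{n+1})$ and $\limsup(b_n+a_n+a_{n+1})$, which are the endpoints of $I$. So the accumulation points form the interval $I$. \hfill$\Box$

\section{Type II Hermite-Pad\'e approximation}

Put $\Omega=\overline\C\setminus\Delta_1$. All multi-indices in this section satisfy $n_1\ge\cdots\ge n_m$, and we write $N_k=n_k+\cdots+n_m$. When $m=1$, everything that refers to $\Delta_2$ is to be omitted.

Let $w_1=1$ and $w_j=\widehat s_{2,j}$ for $j\ge2$. For a complex measure $\mu$ with compact support in $\C\setminus\Delta_2$, let $D_\n(\mu)$ be the determinant $D_\n[1]$ of the system $(\widehat{w_1\mu},\ldots,\widehat{w_m\mu})$. Fix $x_0\in\Delta_1$ and put $\ell_z(x)=(z-x)/(z-x_0)$ for $z\in\Omega$. By Lemma \ref{heine}, if $D_\n(\mu)\ne0$, the denominator for this system equals
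\begin{equation}\label{den}
(z-x_0)^{|\n|}\,D_\n(\ell_z\mu)/D_\n(\mu).
\end{equation}

For $\x_k=(x_{k,1},\ldots,x_{k,N_k})$, $k=1,\ldots,m$, set
\[
W=\prod_{k=1}^m\prod_{i<j}(x_{k,j}-x_{k,i})^2\ \prod_{k=1}^{m-1}\prod_{i,j}\frac1{x_{k,i}-x_{k+1,j}}.
\]
We call $\x_k$ the $k$-th level. The next lemma collects known facts; see \cite{Nik}, \cite{Kui} and \cite{ALR}.

\begin{lemma}\label{chain}
With a sign independent of $\mu$,
\begin{equation}\label{W}
D_\n(\mu)=\frac{\pm1}{N_1!\cdots N_m!}\int W\,d\mu^{N_1}(\x_1)\,d\sigma_2^{N_2}(\x_2)\cdots d\sigma_m^{N_m}(\x_m).
\end{equation}
For $\mu=\sigma_1$, the zeros of $Q_\n$ are simple and lie in $\Delta_1$. Moreover, $Q_\n/Q_{\n+\e_j}=\widehat\eta$ for a probability measure $\eta$ on $\Delta_1$, whenever the components of $\n+\e_j$ are also nonincreasing.
\end{lemma}

{\bf Proof.} Let $V$ be the Vandermonde determinant. Let $\Phi_1(\x_1)$ be the determinant of the values of the functions $x^\nu w_j$, $\nu<n_j$, at the points of $\x_1$. Andr\'eief's identity gives $D_\n(\mu)=\frac1{N_1!}\int V\Phi_1\,d\mu^{N_1}$.

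For $j\ge2$, the function $x^\nu w_j(x)$ differs from $\int y^\nu(x-y)^{-1}ds_{2,j}(y)$ by an element of $\mathcal P_{n_1}$. So we may use these integrals as columns of $\Phi_1$. Andr\'eief's identity and the Cauchy--Vandermonde determinant then give
\[
\Phi_1(\x_1)=\frac{\pm V(\x_1)}{N_2!}\int\frac{V(\x_2)\Phi_2(\x_2)}{\prod_{i,j}(x_{1,i}-x_{2,j})}\,d\sigma_2^{N_2}(\x_2).
\]
Here $\Phi_2$ is the analogous determinant for $\sigma_2,\ldots,\sigma_m$ and $(n_2,\ldots,n_m)$. Iteration yields (\ref{W}).

It also shows that $\Phi_1/V$ has no zeros on $\Delta_1^{N_1}$. Thus the $x^\nu w_j$ form a Chebyshev system on $\Delta_1$. Every nonzero real combination of $Q_\n$ and $Q_{\n+\e_j}$ is orthogonal to this system, so it has at least $|\n|$ sign changes in $\Delta_1$. All its zeros are therefore real and simple, and the zeros of the two polynomials interlace. This gives the assertion about $\eta$. \hfill$\Box$\medskip

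The function $W$ does not change sign on $\Delta_1^{N_1}\times\cdots\times\Delta_m^{N_m}$. So it defines a probability measure with density proportional to $|W|$ with respect to $\sigma_1^{N_1}\otimes\cdots\otimes\sigma_m^{N_m}$. We write $\E$ and $\Var$ for its expectation and variance.

Let $\mathcal X=C^1(\Delta_1)\times C^1(\Delta_2)$, with complex values. For $g=(g_1,g_2)\in\mathcal X$, put
\[
F_g=\sum_ig_1(x_{1,i})+\sum_jg_2(x_{2,j}),\qquad\mathcal G_\n(g)=\E\exp(F_g-\E F_g).
\]
Let $T=\sum_ix_{1,i}$. For real $\lambda$, let $Q_\n^\lambda$ be the denominator obtained when $\sigma_1$ is replaced by $e^{\lambda x}\sigma_1$. Let $\dot Q_\n$ be its derivative in $\lambda$ at $\lambda=0$.

\begin{lemma}\label{conc}
For $j$ as in Lemma \ref{chain},
\begin{equation}\label{dot}
\frac{\dot Q_\n}{Q_\n}(z)=\frac{Q_{\n+\e_j}}{Q_\n}(z)-z+{\rm const}=-\frac{\Var T}{z}+\mathcal O(z^{-2}).
\end{equation}
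There is a constant $C$, depending only on $\Delta_1$ and $\Delta_2$, such that for all $\n$ and all $g\in\mathcal X$
\begin{equation}\label{subg}
\E\,|\exp(F_g-\E F_g)|\le\exp(C\|g\|^2).
\end{equation}
\end{lemma}

{\bf Proof.} Differentiate the orthogonality relations of $Q_\n^\lambda$. We see that $\dot Q_\n+xQ_\n$ satisfies the relations of index $\n$. It is monic of degree $|\n|+1$, so it differs from $Q_{\n+\e_j}$ by a constant multiple of $Q_\n$. This is the first equality in (\ref{dot}). By (\ref{den}) and (\ref{W}), the coefficient of $z^{|\n|-1}$ in $Q_\n^\lambda$ is $-\E(Te^{\lambda T})/\E e^{\lambda T}$. This gives the second equality.

Take $j=1$ and compare (\ref{dot}) with the expansion of $1/\widehat\eta$ at $\infty$. We find that $\Var T$ is the variance of $\eta$. Hence $\Var T\le|\Delta_1|^2/4$, where $|\Delta_1|$ is the length of $\Delta_1$.

We extend this bound by the FKG inequality, in the form given in \cite{KR}. Suppose that a probability density $w$, with respect to a product measure on a product of intervals, satisfies $w(u\vee u')w(u\wedge u')\ge w(u)w(u')$. Then any two bounded increasing functions have nonnegative covariance.

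Order the points of each level and use the coordinates $u_{k,i}=(-1)^{k-1}x_{k,i}$. The density is then a product of factors $(x_{k,j}-x_{k,i})_+^2$, $i<j$, and $|u_{k,i}+u_{k+1,j}|^{-1}$. Factors of the first kind satisfy the required inequality because $y\mapsto y_+^2$ is log-concave. Those of the second kind satisfy it because the mixed derivative of their logarithm is positive.

Now let $F(\x_1)$ be a real symmetric function on $\Delta_1^{N_1}$ whose partial derivatives are bounded by $L$. Both $LT+F$ and $LT-F$ are increasing. As in \cite{New}, the inequality $\Cov(LT+F,LT-F)\ge0$ gives
\begin{equation}\label{lip}
\Var F\le L^2\Var T\le L^2|\Delta_1|^2/4.
\end{equation}

Let $g$ be real, and put $Y=\sum_jg_2(x_{2,j})$. Conditionally on $\x_1$, the remaining levels have a law of the same kind, generated by $\sigma_2/\prod_i|x_{1,i}-x|,\sigma_3,\ldots,\sigma_m$. So (\ref{lip}) gives $\Var(Y\mid\x_1)\le\|g\|^2|\Delta_2|^2/4$. Furthermore,
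\[
\frac{\partial}{\partial x_{1,i}}\E(Y\mid\x_1)=-\Cov\Big(Y,\sum_j\frac1{x_{1,i}-x_{2,j}}\ \Big|\ \x_1\Big).
\]
By the Cauchy--Schwarz inequality and the conditional form of (\ref{lip}), the modulus of this is at most $\|g\|\,|\Delta_2|^2/(4\,{\rm dist}(\Delta_1,\Delta_2)^2)$. We can thus apply (\ref{lip}) to $\E(Y\mid\x_1)$. Altogether, $\Var F_g\le2C\|g\|^2$, with $C$ depending only on the two intervals.

The second derivative of $\log\E e^{\theta F_g}$ at a real $\theta$ is the variance of $F_g$ for the measures $e^{\theta g_1}\sigma_1,e^{\theta g_2}\sigma_2,\sigma_3,\ldots,\sigma_m$. It obeys the same bound. Integrating twice gives (\ref{subg}) for real $g$. For complex $g$, apply this to the real part. \hfill$\Box$\medskip

From now on, a subscript $n$ stands for $\n(n)$. The functions $\mathcal G_n$ are entire on complex lines in $\mathcal X$. By (\ref{subg}) and Cauchy's estimates, they are uniformly Lipschitz on bounded sets. Since $\mathcal X$ is separable, every infinite set of indices has an infinite subset $\Lambda$ along which $\mathcal G_n$ converges, uniformly on compact sets. The limit $\mathcal G$ is also Lipschitz on bounded sets. Fix such a $\Lambda$.

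The principal logarithm $h_z=\log\ell_z$ depends holomorphically on $z\in\Omega$, with values in $C^1(\Delta_1)$, and $h_\infty=0$. Put
\[
G_n(\lambda,z)=\mathcal G_n(\lambda x+h_z,0),\qquad G(\lambda,z)=\mathcal G(\lambda x+h_z,0).
\]
Then $G_n\to G$ inside $\C\times\Omega$ along $\Lambda$. By (\ref{subg}), each $G(\cdot,z)$ is entire of order at most two.

For real $\lambda$, Jensen's inequality gives $G(\lambda,\infty)\ge1$. For such $\lambda$ the $G_n(\lambda,\cdot)$ have no zeros in $\Omega$, by (\ref{den}) and Lemma \ref{chain}. By Hurwitz's theorem, neither has $G(\lambda,\cdot)$. Also, (\ref{den}) and (\ref{W}) give
\begin{equation}\label{rel}
\frac{Q_n^\lambda(z)}{Q_n(z)}=\frac{G_n(\lambda,z)}{G_n(\lambda,\infty)\,G_n(0,z)},\qquad\lambda\in\R.
\end{equation}

Let $U\subset\C\setminus\Delta_1$ be an open disk. The next two lemmas treat the two possible answers to the question whether
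\begin{equation}\label{zero}
G(\lambda,z_0)=0\quad\mbox{and}\quad G(\lambda,\infty)\ne0\qquad\mbox{for some }\lambda\in\C,\ z_0\in U.
\end{equation}

\begin{lemma}\label{rigid}
If $(\ref{zero})$ is false, there are $\alpha,\beta$ holomorphic in $\Omega$ such that, inside $\Omega$,
\[
\lim_{n\in\Lambda}\frac{Q_n^\lambda}{Q_n}=e^{\lambda\alpha+\lambda^2\beta}\quad(\lambda\in\R),\qquad\lim_{n\in\Lambda}\frac{\dot Q_n}{Q_n}=\alpha.
\]
\end{lemma}

{\bf Proof.} Fix $\lambda_0\in\C$. On $\C\times U$ write $G=(\lambda-\lambda_0)^k\widetilde G$, with $\widetilde G$ holomorphic and $\widetilde G(\lambda_0,\cdot)\not\equiv0$. The zeros of $G(\cdot,\infty)$ are isolated. Since (\ref{zero}) is false, $\widetilde G(\lambda,\cdot)$ has no zeros in $U$ for $\lambda\ne\lambda_0$ close to $\lambda_0$. By Hurwitz's theorem, $\widetilde G(\lambda_0,\cdot)$ has none either.

Thus the entire functions $G(\cdot,z)$, $z\in U$, all have the same zeros with the same multiplicities. By Hadamard's factorization theorem, the quotient of any two of them is the exponential of a polynomial of degree at most two.

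For real $\lambda$, let $H(\lambda,z)$ be the logarithm of $G(\lambda,z)/G(\lambda,\infty)$ in the simply connected domain $\Omega$ that vanishes at $\infty$. We have shown that $\partial_\lambda^3H(\lambda,\cdot)$ is constant on $U$. It is then constant on $\Omega$, and its value at $\infty$ is zero. Therefore $H(\lambda,z)-H(0,z)=\lambda\alpha(z)+\lambda^2\beta(z)$.

Both limits now follow from (\ref{rel}). For the second we differentiate at $\lambda=0$, which is allowed because $G_n\to G$ inside $\C\times\Omega$. \hfill$\Box$

\begin{lemma}\label{poles}
If $(\ref{zero})$ is true, then B1) and B2) of Theorem \ref{T2} hold for all large $n\in\Lambda$.
\end{lemma}

{\bf Proof.} Take $\lambda$ and $z_0$ as in (\ref{zero}). Let $B\subset U$ be a closed disk centered at $z_0$ such that $G(\lambda,\cdot)$ has no zeros on its boundary. Put $K=B\cup\{\infty\}$. By continuity of $\mathcal G$ and Rouch\'e's theorem, there is $\varepsilon>0$ with the following property. If $g\in\mathcal X$ and $\|g-(\lambda x,0)\|<\varepsilon$, then
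\begin{equation}\label{pert}
z\longmapsto\mathcal G(g_1+h_z,g_2)
\end{equation}
is nonzero at $\infty$ and on the boundary of $B$, and has a zero in the interior of $B$.

For B1), let $t$ be a Taylor polynomial of $e^{\lambda x}$ of such high degree that $g=(\log t,0)$ is admissible in (\ref{pert}). By (\ref{W}), $D_n(\ell_zt\sigma_1)$ equals $\mathcal G_n(\log t+h_z,0)$ times a nonvanishing holomorphic function of $z$. So for large $n\in\Lambda$ it is nonzero at $\infty$ and has a zero in $B$. Formula (\ref{den}) and Lemma \ref{heine} give B1).

For B2), choose $A\ge1$ with $\Delta_1\cup\Delta_2\subset[-A,A]$. Put $\delta=\min\{1,{\rm dist}(\Delta_1,\Delta_2)\}$, with $\delta=1$ if $m=1$. Take any $M>A$ so large that $U\subset\{|z|<M\}$ and
\begin{equation}\label{far}
\frac{(y-A)^2}{y+A}\ge\frac{8A^2}{\delta}\qquad\mbox{for all }y\ge M.
\end{equation}

Since $\Delta_1$ and $\Delta_2$ are disjoint, there is a polynomial $q$ with $\|(2q,-q)-(\lambda x,0)\|<\varepsilon/2$. Let $t$ be a Taylor polynomial of $e^q$ of high degree, slightly perturbed so that its zeros $\zeta_1,\ldots,\zeta_d$ are simple. We can arrange that all $|\zeta_i|>M$ and that $g=(2\log t,-\log t)$ is admissible in (\ref{pert}). Put
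\[
\mu=\sigma_1+\sum_{i=1}^d\delta_{\zeta_i},\qquad\gamma(z)=(2\log t+h_z,-\log t).
\]
The system associated with $\mu$ is the system $\widehat{\bf s}+{\bf r}$ of B2).

Apply (\ref{W}) to $\ell_z\mu$ and the index $\n(n)+d\e_1$. The first level now has $n+d$ points, and the other levels have the same sizes as for $\n(n)$. Each $\zeta_i$ occurs at most once in the first level, since $W$ vanishes when two of its points coincide. Therefore
\[
D_{\n(n)+d\e_1}(\ell_z\mu)=c_n\sum_{S\subset\{1,\ldots,d\}}\frac{I_S(z)}{(n+d-|S|)!},
\]
where $c_n\ne0$ does not depend on $z$. Here $I_S$ is the integral of $W\prod_i\ell_z(x_{1,i})$ in which $|S|$ points of the first level are fixed at the $\zeta_i$, $i\in S$, and the others are integrated against $\sigma_1$.

For the full set $S$, the fixed points contribute a constant times $\prod_it(x_{1,i})^2\prod_jt(x_{2,j})^{-1}$ to $W$. Hence
\[
I_{\{1,\ldots,d\}}(z)=c_n'\prod_{i=1}^d\ell_z(\zeta_i)\ \E\exp F_{\gamma(z)},
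\]
where $c_n'\ne0$ does not depend on $z$, and $\E$ refers to $\n(n)$.

For a proper subset $S$, the integrand is obtained from the full one by deleting the $\zeta_i$ with $i\notin S$ and inserting as many points of $\Delta_1$. Consider the factors of $W$ that join one of these points to the $n$ original variables of the first level and the $N_2\le n$ variables of the second. For an inserted point, their product has modulus at most $(4A^2/\delta)^n$. For a deleted point it has modulus at least $(8A^2/\delta)^n$, by (\ref{far}). The other changes multiply the integrand by a quantity bounded independently of $n$ and of $z\in K$. Using (\ref{subg}), we obtain
\[
|I_S(z)|\le C_12^{-n}|c_n'|\ \E\,|\exp F_{\gamma(z)}|\le C_22^{-n}|c_n'|\,|\exp\E F_{\gamma(z)}|,\qquad z\in K.
\]

Consequently, uniformly on $K$,
\[
\lim_{n\in\Lambda}\frac{n!}{c_nc_n'}\exp(-\E F_{\gamma(z)})\,D_{\n(n)+d\e_1}(\ell_z\mu)=\mathcal G(\gamma(z))\prod_{i=1}^d\ell_z(\zeta_i).
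\]
The last product has no zeros on $K$. So, for large $n\in\Lambda$, the determinant is nonzero at $\infty$ and has a zero in $B$. Formula (\ref{den}) and Lemma \ref{heine} give B2). \hfill$\Box$\medskip

{\bf Proof of Theorem \ref{T2}.} Suppose that (\ref{S}) fails. Choose an infinite set $\Lambda$ such that (\ref{S}) fails along every infinite subset of it. We may assume that both $\mathcal G_n$ and $\mathcal G_{n+1}$ converge along $\Lambda$. If (\ref{zero}) holds for one of the two limits, then Lemma \ref{poles} proves B).

Otherwise Lemma \ref{rigid} gives functions $\alpha,\beta$ for the indices $n$, and $\alpha^+,\beta^+$ for the indices $n+1$. Put $\rho_n^\lambda=Q_{n+1}^\lambda/Q_n^\lambda$. Then
\[
\lim_{n\in\Lambda}\frac{\rho_n^\lambda}{\rho_n}=\exp\left(\lambda(\alpha^+-\alpha)+\lambda^2(\beta^+-\beta)\right),\qquad\lambda\in\R.
\]
Fix a real $z>\max\Delta_1$. By Lemma \ref{chain}, $\rho_n^\lambda(z)$ lies between $z-\max\Delta_1$ and $z-\min\Delta_1$ for all $n$ and all real $\lambda$. So the exponent is a real polynomial in $\lambda$ that is bounded on $\R$. It must vanish. Thus $\alpha^+=\alpha$ on a ray, and hence in $\Omega$. By (\ref{dot}),
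\[
\rho_{n+1}'-\rho_n'=\left(\frac{\dot Q_{n+1}}{Q_{n+1}}-\frac{\dot Q_n}{Q_n}\right)'\longrightarrow(\alpha^+-\alpha)'=0
\]
inside $\C\setminus\Delta_1$ along $\Lambda$. This contradicts the choice of $\Lambda$ and proves B).

Now assume (\ref{S}). It is enough to prove A) along some infinite subset $\Lambda$ of any given infinite set of indices. By Lemma \ref{chain}, $1/\rho_n$ is the Cauchy transform of a probability measure on $\Delta_1$. So we can choose $\Lambda$ such that $\rho_{n+k}$ converges inside $\C\setminus\Delta_1$ for each $k\in\mathbb Z$, and the limits have no zeros there. By (\ref{S}) the limits have the form $\rho-\tau_k$, with a single function $\rho$ and constants $\tau_k$, where $\tau_0=0$.

The polynomial $xQ_n-Q_{n+1}$ has degree at most $n$ and satisfies the orthogonality relations of index $\n(n-m)$. It is therefore a combination of $Q_n,\ldots,Q_{n-m}$. Dividing by $Q_n$, we get
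\[
z=\rho_n(z)+\sum_{k=0}^m\frac{c_{k,n}}{\rho_{n-1}(z)\cdots\rho_{n-k}(z)},
\]
where the empty product is $1$. The expansion at $\infty$ determines the $c_{k,n}$ through a triangular system with unit diagonal, so they converge along $\Lambda$. In the limit, $z$ is a rational function of $\rho(z)$. Hence $\rho$ is univalent in $\C\setminus\Delta_1$. For each $\zeta\in\C\setminus\Delta_1$, the function
\[
\Theta_\zeta(z)=\frac{\rho(z)-\rho(\zeta)}{z-\zeta}
\]
is thus holomorphic and has no zeros in $\Omega$.

Let $t=\prod_{i=1}^d(x-\zeta_i)$, with all $\zeta_i\notin\Delta_1$, and let $Q_{t,n}$ be the denominator for $t\sigma_1$. We claim that for each fixed $k$ and large $n\in\Lambda$ we have $D_{n+k}(t\sigma_1)\ne0$, and that
\begin{equation}\label{ind}
\lim_{n\in\Lambda}\frac{Q_{t,n+k}}{Q_{n+k}}=\prod_{i=1}^d\Theta_{\zeta_i}\quad\mbox{inside }\Omega,\qquad tQ_{t,n+k}=\sum_{i=0}^de_iQ_{n+k+i},
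\end{equation}
where the coefficients $e_i$ are bounded in $n$.

This is clear for $d=0$. Suppose it holds for $t$, and let $t^*=(x-\zeta)t$ with $\zeta\notin\Delta_1$. Write $l=n+k$. For large $n$ we have $Q_{t,l}(\zeta)\ne0$, so $D_l(t^*\sigma_1)=\pm D_l(t\sigma_1)Q_{t,l}(\zeta)\ne0$. The orthogonality relations give
\[
(x-\zeta)Q_{t^*,l}=Q_{t,l+1}-\frac{Q_{t,l+1}(\zeta)}{Q_{t,l}(\zeta)}\,Q_{t,l}.
\]
By the induction hypothesis, $Q_{t,l+1}/Q_{t,l}\to\rho-\tau_k$. Hence $Q_{t^*,l}/Q_{t,l}\to\Theta_\zeta$ inside $\Omega$; near $\zeta$ and $\infty$ we use the maximum principle. Multiplying the displayed identity by $t$ gives the second part of (\ref{ind}) for $t^*$. The claim follows.

Finally, take $k=0$ in (\ref{ind}). The error of the $j$-th component of the approximant of ${\bf f}^t$ is
\[
\frac1{Q_{t,n}(z)}\int\frac{(tQ_{t,n})(x)}{z-x}\,ds_{1,j}(x)=\sum_{i=0}^de_i\,\frac{Q_{n+i}(z)}{Q_{t,n}(z)}\left(\widehat s_{1,j}-\frac{P_{n+i,j}}{Q_{n+i}}\right)(z).
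\]
The quotients $Q_{n+i}/Q_{t,n}$ are bounded on compact subsets of $\C\setminus\Delta_1$ for large $n\in\Lambda$. The last factors tend to zero there, by the theorem of \cite{Bus} quoted in the introduction. The maximum principle extends the convergence to $\infty$. This proves A). \hfill$\Box$

\begin{remark}
Case B) occurs for any given $\Delta_1,\sigma_2,\ldots,\sigma_m$. By (\ref{dot}), condition (\ref{S}) implies that the values of $\Var T$ for $\n(n)$ and $\n(n+1)$ differ by $o(1)$. Take distinct points $\xi_k,\xi_k'$, dense in $\Delta_1$, with $|\xi_k-\xi_k'|\ge|\Delta_1|/3$, and put $\sigma_1=\sum_k\varepsilon_k(\delta_{\xi_k}+c_k\delta_{\xi_k'})$.

For $n=2k-1$, consider the two first-level configurations formed by the first $k-1$ pairs and one point of the $k$-th pair. Choose $c_k>0$ so that they are equally likely. If $\varepsilon_k$ decreases fast enough, they have total probability $1-o(n^{-2})$. For $n=2k$, the same is true of the single configuration formed by the first $k$ pairs. Then $\Var T\ge|\Delta_1|^2/36-o(1)$ for odd $n$, while $\Var T=o(1)$ for even $n$.
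\end{remark}

\begin{remark}
For $m=1$, condition (\ref{cond}) also holds if and only if every limit law of $T-\E T$ is normal, possibly degenerate. This gives a converse to the central limit theorem of \cite{BD} for a fixed measure.

Indeed, under (\ref{cond}), Lemma \ref{sections} and Hurwitz's theorem show that no limit of $G_n(\cdot,\infty)$ has zeros. By Hadamard's theorem each limit is $e^{c\lambda^2}$. Conversely, suppose that every limit has this form. The third derivative of $\log G_n(\lambda,\infty)$ at $0$ is $a_n^2(b_n-b_{n-1})$, so this quantity tends to zero. The derivative of $\log(G_{n+1}/G_n)(\lambda,\infty)$ is $b_n(\lambda)-b_n$, where $b_n(\lambda)\in\Delta$ is the recurrence coefficient of $e^{\lambda x}s$. Its limits are linear and bounded on $\R$, so they vanish. Differentiating at $0$ gives $a_{n+1}^2-a_n^2\to0$.
\end{remark}

\end{document}
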